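\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of phase retrieval for Schr\"odinger evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real potential in $L^1_tL^\infty_x+L^2_{t,x}$. Pineau, Ramos and
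Taylor recently proved that an $L^2(\R)$ solution of
\[
 i\partial_tw+\partial_x^2w=Vw
\]
can be recovered, up to a constant phase, from its modulus on any time
interval. We give a short proof in which the only estimate taken from the
literature is the one-dimensional Strichartz inequality. The main observation
is that two solutions with the same modulus define a Volterra operator which
maps solutions to solutions. This replaces local smoothing and the
low-regularity analysis of currents, Wronskians and traces. The Carleman
inequality of Ionescu and Kenig is replaced by Duhamel's formula and an
elementary uncertainty principle. The proof applies unchanged to the
scale-invariant class $L^1_tL^\infty_x+L^{4/3}_tL^2_x$.
\end{abstract}

\maketitle

\section{Introduction}

Let $I_0\subset\R$ be a nonempty open interval and let
$V:I_0\times\R\to\R$ be measurable. The wave function of a quantum particle
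moving on the line in the potential $V$ obeys
\begin{equation}\label{eq:schr}
 i\partial_tw+\partial_x^2w=Vw,\qquad (t,x)\in I_0\times\R.
\end{equation}
Measurements of position give access only to the density $|w|^2$. The phase
retrieval problem for \eqref{eq:schr} asks whether this density determines $w$
up to a unimodular constant.

Questions of this kind originate with Pauli~\cite{Pauli}, who asked whether
$|f|$ and $|\widehat f|$ determine $f$. They do not, although Liehr, Omer,
Pineau and Taylor~\cite{LOPT} have shown that the answer changes if the Fourier
transform is replaced by a suitable unitary operator. For the free evolution,
Jaming~\cite{Jaming} proved that observing the density at all times is enough,
while Fang and Hou~\cite{FangHou} showed that finitely many times are not. The
analogous problem on finite graphs is studied in~\cite{JamingMayeli}.

Jaming also asked what happens in the presence of a potential; see
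\cite[Section~1]{PRT}. Pineau, Ramos and Taylor~\cite{PRT} answered this for
$V\in L^1_tL^\infty_x+L^2_{t,x}$. Our purpose is to give a simpler proof of
their theorem, which we obtain in the following slightly stronger form.

\begin{mainresult}\label{thm:main}
Assume that $V$ is real-valued and that, for each compact interval
$J\subset I_0$, one can write
\[
 V=V_\infty+V_2,\qquad V_\infty\in L^1(J;L^\infty(\R)),\qquad
 V_2\in L^{4/3}(J;L^2(\R)).
\]
If two mild solutions $u,v\in C(I_0;L^2(\R))$ of \eqref{eq:schr} satisfy
$|u|=|v|$ almost everywhere on $I_0\times\R$, then there is $\zeta\in\C$ with
$|\zeta|=1$ such that $v(t)=\zeta u(t)$ for all $t\in I_0$.
\end{mainresult}

As usual, $w$ is called mild if, for all $t_0,t\in I_0$,
\begin{equation}\label{eq:duhamel}
 w(t)=e^{i(t-t_0)\partial_x^2}w(t_0)
 -i\int_{t_0}^te^{i(t-\tau)\partial_x^2}f(\tau)\,d\tau
\end{equation}
with $f=Vw$. Since $L^2(J\times\R)\subset L^{4/3}(J;L^2(\R))$,
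Theorem~\ref{thm:main} contains the main theorem of~\cite{PRT}. In particular,
it yields the application to the cubic NLS given there.

We keep from~\cite{PRT} the idea of considering
\begin{equation}\label{eq:F}
 F(t,x,y)=u(t,x)v(t,y)-v(t,x)u(t,y),
\end{equation}
of showing that $\1_{\{x>y\}}F$ solves a Schr\"odinger equation in the plane,
and of concluding by unique continuation from a half-plane. Both steps are
carried out differently.

Cutting $F$ along the diagonal produces a boundary term, the Wronskian of $u$
and $v$, which is delicate to handle for $L^2$ solutions. We cut instead the
difference of the density matrices,
\begin{equation}\label{eq:K}
 K(t,x,y)=u(t,x)\overline{u(t,y)}-v(t,x)\overline{v(t,y)}.
\end{equation}
Its equation contains $\partial_x^2-\partial_y^2$, for which the diagonal is
characteristic. The boundary term therefore involves only
$K(t,x,x)=|u|^2-|v|^2$, which is zero by hypothesis. It follows that the
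Volterra operator with kernel $\1_{\{x>y\}}K$ maps solutions to solutions. A
little linear algebra then writes $\1_{\{x>y\}}F$ as a sum of tensor products
of solutions, and such a sum automatically solves the equation in the plane.

For unique continuation we use an exponential weight which is linear in space.
Following Kenig, Ponce and Vega~\cite{KPV}, we estimate positive frequencies
forward in time and negative frequencies backward in time. Our weight moves,
which leaves a band of low frequencies uncontrolled. That band is absorbed
because a function supported in a thin strip cannot concentrate its Fourier
transform there.

Section~\ref{sec:proof} contains the complete proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:comments} we compare it with the
original one and describe the sources of its ingredients.

\subsection*{LLM Usage}
This note, including its proofs, was produced by a large language model. It
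has not been formally verified.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout, $V$ is as in Theorem~\ref{thm:main} and $J$ is a compact
subinterval of $I_0$. The unqualified word \emph{solution} means a mild
solution of \eqref{eq:schr} in $C(I_0;L^2(\R))$. For functions in $C(J;L^2)$
and source terms in $L^1(J;H^{-1})$, Duhamel's formula is equivalent to the
equation in distributions, and we pass freely between the two.

We use the Strichartz estimate in the following form (see \cite{KeelTao} or
\cite[Theorem~2.3]{Tao}). There is an absolute constant $C_0$ such that, if $w$
is given on $J$ by \eqref{eq:duhamel} with $t_0\in J$ and $f=f_1+f_2$, then
\begin{equation}\label{eq:strichartz}
 \sup_{t\in J}\|w(t)\|_2+\|w\|_{L^4_tL^\infty_x}
 \le C_0\bigl(\|w(t_0)\|_2+\|f_1\|_{L^1_tL^2_x}
 +\|f_2\|_{L^{4/3}_tL^1_x}\bigr).
\end{equation}
Put $Q_\pm(t,x,y)=V(t,x)\pm V(t,y)$. Two equations on $I_0\times\R^2$ will
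appear, both understood in distributions:
\begin{align}
 (i\partial_t+\partial_x^2+\partial_y^2)Z&=Q_+Z,\label{eq:plus}\\
 (i\partial_t+\partial_x^2-\partial_y^2)Z&=Q_-Z.\label{eq:minus}
\end{align}
We first prove unique continuation for \eqref{eq:plus}.

\begin{proposition}\label{prop:uc}
If $G\in C(I_0;L^2(\R^2))$ solves \eqref{eq:plus} and vanishes for $x<y$, then
$G=0$.
\end{proposition}

\begin{proof}
Fix $t_*\in I_0$ and a decomposition of $V$ near $t_*$. Choose
$J_*=[t_*-\delta,t_*+\delta]\subset I_0$ so short that
\[
 2\|V_\infty\|_{L^1(J_*;L^\infty)}+2C_0\|V_2\|_{L^{4/3}(J_*;L^2)}\le\tfrac18.
\]
Write $r=(x+y)/\sqrt2$ and $s=(x-y)/\sqrt2$. We claim that, whenever $b\in\R$,
$h>0$ and $[t_0-h^2,t_0+h^2]\subset J_*$,
\begin{equation}\label{eq:claim}
 G(t)=0\text{ on }\{s<b\}\text{ for all }|t-t_0|\le h^2
 \quad\Longrightarrow\quad G(t_0)=0\text{ on }\{s<b+h\}.
\end{equation}
This is enough. Indeed, take $h=\sqrt{\delta/n}$. By induction on
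$k=0,\dots,n$, the function $G(t)$ vanishes on $\{s<kh\}$ whenever
$|t-t_*|\le\delta-kh^2$. Thus $G(t_*)=0$ on $\{s<\sqrt{n\delta}\}$ for every
$n$. It remains to prove \eqref{eq:claim}.

\medskip
\noindent\emph{Step 1: the potential term.}
Let $J\subset J_*$ and $g\in C(J;L^2(\R^2))$. Let $M(\tau)$ be a measurable
family of convolutions with measures on $\R^2$ of total variation at most one.
Then
\begin{equation}\label{eq:source}
 \Bigl\|\int_Je^{-i\tau\Delta}M(\tau)(Q_+g)(\tau)\,d\tau\Bigr\|_2
 \le\tfrac18\sup_{\tau\in J}\|g(\tau)\|_2.
\end{equation}
The two terms containing $V_\infty$ are simply estimated in $L^1_tL^2_{x,y}$.
For the others, apply \eqref{eq:strichartz} for each fixed $y$, and then use
Minkowski's inequality and the unitarity of $e^{-i\tau\partial_y^2}$, to get
\[
 \Bigl\|\int_Je^{-i\tau\Delta}f(\tau)\,d\tau\Bigr\|_2
 \le C_0\|e^{-i\tau\partial_y^2}f\|_{L^2_yL^{4/3}_\tau L^1_x}
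 \le C_0\|f\|_{L^{4/3}_\tau L^1_xL^2_y}.
\]
Now $\|V_2(\tau,x)g(\tau)\|_{L^1_xL^2_y}\le\|V_2(\tau)\|_2\|g(\tau)\|_2$, and
$M(\tau)$ does not increase this translation-invariant norm. The term
$V_2(\tau,y)g$ is symmetric, and \eqref{eq:source} follows. Since
$L^1_xL^2_y\subset H^{-1}(\R^2)$, we also see that $Q_+g\in L^1(J;H^{-1})$.

\medskip
\noindent\emph{Step 2: the weight.}
Assume the hypothesis of \eqref{eq:claim}. For $\lambda>0$ and
$|t-t_0|\le h^2$, define
\[
 \gamma(t)=b+h-\frac{|t-t_0|}{h},\qquad
 g=e^{\lambda(\gamma(t)-s)-i\lambda^2t}\,G.
\]
Let $A$ and $N$ be the suprema of $\|G(t)\|_2$ and $\|g(t)\|_2$, respectively,
over these times. The weight has modulus at most $e^{\lambda h}$ on the support
of $G$, so $g$ is continuous in $L^2$ and $N<\infty$. Moreover,
\begin{equation}\label{eq:free-bounds}
 |g|\le|G|\quad\text{if }t=t_0\pm h^2\text{ or if }s\ge b+h.
\end{equation}
Conjugating \eqref{eq:plus} by the weight gives
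$(i\partial_t+\Delta+2\lambda\partial_s-i\lambda\gamma')g=Q_+g$. If
$\xi=(\rho,\sigma)$ is the Fourier variable dual to $(r,s)$, normalized so that
$\partial_s$ has symbol $i\sigma$, this reads
\begin{equation}\label{eq:ode}
 \partial_t\widehat g
 =\bigl(-i|\xi|^2+\lambda(\gamma'-2\sigma)\bigr)\widehat g-i\,\widehat{Q_+g}.
\end{equation}
Note that $|\gamma'|=1/h$. Let $\Pi_\pm$ and $\Pi_0$ be the Fourier projections
onto $\{\pm2\sigma>1/h\}$ and $\{|2\sigma|\le1/h\}$.

\medskip
\noindent\emph{Step 3: high frequencies.}
The propagator of \eqref{eq:ode} from time $\tau$ to time $t$ is
$e^{-i(t-\tau)|\xi|^2}$ multiplied by
$e^{\lambda(\gamma(t)-\gamma(\tau)-2\sigma(t-\tau))}$. When $\pm2\sigma>1/h$
and $\pm(t-\tau)\ge0$, the latter factor equals
\[
 m^\pm_{t,\tau}(\sigma)
 =e^{\lambda(\gamma(t)-\gamma(\tau)-|t-\tau|/h)}\,
  e^{-\lambda|t-\tau|\,|2\sigma\mp1/h|}.
\]
Use this formula for all $\sigma\in\R$ to define a Fourier multiplier
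$M^\pm_{t,\tau}$. The first exponential is a constant in $(0,1]$. For
$t\ne\tau$, the second is the symbol of convolution in $s$ with a modulated
Poisson kernel, which has $L^1$ norm one. Hence $M^\pm_{t,\tau}$ is of the type
allowed in Step~1. Solving \eqref{eq:ode} forward from $a=t_0-h^2$ gives
\[
 \Pi_+g(t)=\Pi_+\Bigl(e^{i(t-a)\Delta}M^+_{t,a}\,g(a)
 -i\int_a^te^{i(t-\tau)\Delta}M^+_{t,\tau}(Q_+g)(\tau)\,d\tau\Bigr).
\]
Solving backward gives the same formula with $\Pi_-$, $M^-$ and $a=t_0+h^2$.
By \eqref{eq:source} and \eqref{eq:free-bounds},
\[
 \|\Pi_\pm g(t)\|_2\le A+\tfrac18N.
\]

\medskip
\noindent\emph{Step 4: low frequencies.}
The projection $\Pi_0$ restricts $\sigma$ to an interval of length $1/h$. If
$f=f(s)$ is supported in an interval of length $h$, then Plancherel's theorem
and Cauchy--Schwarz give
\[
 \|\Pi_0f\|_2^2\le\frac1{2\pi h}\|f\|_1^2\le\frac1{2\pi}\|f\|_2^2
 \le\frac14\|f\|_2^2.
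\]
Apply this, for each $r$, to $\1_{\{b<s<b+h\}}g(t)$. The rest of $g(t)$ has
norm at most $A$ by \eqref{eq:free-bounds}, so
$\|\Pi_0g(t)\|_2\le A+\frac12N$. Together with Step~3 this gives
$N\le3A+\frac34N$. In particular,
\[
 \|e^{\lambda(b+h-s)}G(t_0)\|_2\le N\le12A.
\]
Since $A$ does not depend on $\lambda$, letting $\lambda\to\infty$ proves
\eqref{eq:claim}.
\end{proof}

To construct a function to which the proposition applies, we need three
instances of the Leibniz rule.

\begin{lemma}\label{lem:leibniz}
Let $w_1,w_2$ be solutions. Then $Vw_j\in L^1_{\loc}(I_0;L^2)$, and the
following hold.
\begin{enumerate}
\item[(i)] The inner product $\langle w_1(t),w_2(t)\rangle$ is independent
of $t$.
\item[(ii)] The function $w_1(t,x)w_2(t,y)$ solves \eqref{eq:plus}, and
$w_1(t,x)\overline{w_2(t,y)}$ solves \eqref{eq:minus}.
\item[(iii)] If $Z\in C(I_0;L^2(\R^2))$ solves \eqref{eq:minus} and
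$Q_-Z\in L^1_{\loc}(I_0;L^2(\R^2))$, then $\int Z(t,x,y)w_1(t,y)\,dy$ is a
solution.
\end{enumerate}
\end{lemma}

\begin{proof}
On each $J$ we have $V_\infty w_j\in L^1_tL^2_x$ and
$V_2w_j\in L^{4/3}_tL^1_x$. Thus $w_j\in L^4_tL^\infty_x$ by
\eqref{eq:strichartz}, and so $V_2w_j\in L^1_tL^2_x$ as well.

Each expression in (i)--(iii) has the form $B(f_1,f_2)$, where $B$ is a bounded
bilinear map between $L^2$ spaces (or into $\C$), and
$(i\partial_t+P_j)f_j=\phi_j\in L^1_tL^2$. Here $(P_j,\phi_j)$ is
$(\partial^2,Vw)$ for a solution $w$, it is $(-\partial^2,-V\overline w)$ for
$\overline w$ because $V$ is real, and it is
$(\partial_x^2-\partial_y^2,Q_-Z)$ for $Z$. By Plancherel's theorem,
\[
 B(e^{itP_1}\,\cdot\,,e^{itP_2}\,\cdot\,)=e^{itP}B(\,\cdot\,,\,\cdot\,),
\]
with $P=0$ in (i), $P=\partial_x^2\pm\partial_y^2$ in (ii), and
$P=\partial_x^2$ in (iii). The functions $e^{-itP_j}f_j(t)$ are absolutely
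continuous in $L^2$, with derivatives $-ie^{-itP_j}\phi_j(t)$. The Leibniz rule
therefore gives
\[
 (i\partial_t+P)B(f_1,f_2)=B(\phi_1,f_2)+B(f_1,\phi_2).
\]
The right side is zero in (i), $Q_\pm B(f_1,f_2)$ in (ii), and
$V(t,x)B(f_1,f_2)$ in (iii).
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:cut}
Let $u,v$ be as in Theorem~\ref{thm:main}, and let $F$ be given by
\eqref{eq:F}. Then $G=\1_{\{x>y\}}F$ solves \eqref{eq:plus}.
\end{lemma}

\begin{proof}
By continuity, $|u(t)|=|v(t)|$ for every $t$. With $K$ as in \eqref{eq:K}, let
$T=T(t)$ be the Hilbert--Schmidt operator
\[
 Tf(x)=\int_{-\infty}^xK(t,x,y)f(y)\,dy.
\]
We omit $t$ from the notation when it is fixed.

\medskip
\noindent\emph{Step 1: $T$ maps solutions to solutions.}
By Lemma~\ref{lem:leibniz}, $K$ solves \eqref{eq:minus} and
$Q_-K\in L^1_{\loc}(I_0;L^2(\R^2))$. Take a smooth nondecreasing function
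$\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
$\chi_\eps=\chi(\cdot/\eps)$. Since $\partial_x+\partial_y$ annihilates
functions of $x-y$,
\begin{equation}\label{eq:commutator}
 (i\partial_t+\partial_x^2-\partial_y^2-Q_-)\bigl(\chi_\eps(x-y)K\bigr)
 =2(\partial_x+\partial_y)\bigl(\chi_\eps'(x-y)K\bigr).
\end{equation}
Equality of the moduli gives
$K(x,y)=(u(x)-u(y))\overline{u(y)}-(v(x)-v(y))\overline{v(y)}$. As
$\chi_\eps'$ is a probability density on $[0,\eps]$, it follows that
\[
 \|\chi_\eps'(x-y)K\|_{L^1(\R^2)}
 \le\|u\|_2\sup_{0\le a\le\eps}
 \bigl(\|u(\cdot+a)-u\|_2+\|v(\cdot+a)-v\|_2\bigr).
\]
This is at most $4\|u\|_2^2$ and tends to zero with $\eps$ for each $t$. Hence
the right side of \eqref{eq:commutator} tends to zero in distributions, and
$\1_{\{x>y\}}K$ solves \eqref{eq:minus}. Now apply
Lemma~\ref{lem:leibniz}(iii).

As a consequence, every element of
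\[
 \EE=\operatorname{span}\{T^nu,\ T^nv:\ n\ge0\}
\]
is a solution.

\medskip
\noindent\emph{Step 2: $T$ vanishes on the orthogonal complement of $\EE$.}
Fix $t$ and let $H=\{w(t):w\in\EE\}^\perp$. Since $T$ preserves $\EE$, its
adjoint $T^*$ preserves $H$. The operator $T+T^*$ has kernel $K$, so it
annihilates every function orthogonal to $u$ and $v$. Thus $T=-T^*$ on $H$,
which means that $T$ restricts to a skew-adjoint operator on $H$.

On the other hand, $|K(x,y)|\le2|u(x)||u(y)|$. The kernel of $T^n$ is
therefore bounded by
\[
 2^n|u(x)||u(y)|\int_{z_1<\dots<z_{n-1}}\prod_{j=1}^{n-1}|u(z_j)|^2\,dz
 =2^n|u(x)||u(y)|\,\frac{\|u\|_2^{2n-2}}{(n-1)!},
\]
so $\|T^n\|^{1/n}\to0$. The norm of a skew-adjoint operator is its spectral
radius, and we conclude that $T=0$ on $H$.

\medskip
\noindent\emph{Step 3: from $K$ to $F$.}
Set $\mu=uv/|u|^2$ where $u\ne0$, and $\mu=1$ elsewhere. Then $|\mu|=1$,
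$\mu\overline u=v$ and $\mu\overline v=u$. Consequently
\begin{equation}\label{eq:KF}
 K(x,y)\mu(y)=F(x,y)=-\mu(x)\overline{K(x,y)}.
\end{equation}
The antilinear map $\CC f=\mu\overline f$ exchanges $u$ and $v$, and
\eqref{eq:KF} shows that $T\CC=-\CC T$. Hence $\CC T^nu=(-1)^nT^nv$ and
$\CC T^nv=(-1)^nT^nu$ at all times, so $\CC$ preserves $\EE$.

By Lemma~\ref{lem:leibniz}(i), the Gram--Schmidt process gives a finite or
countable family $(e_j)$ which spans $\EE$ and is orthonormal at every time.
By Step~2, the kernel of $T$ has, for every $t$, the orthogonal expansion
\[
 \1_{\{x>y\}}K(t,x,y)=\sum_j(Te_j)(t,x)\,\overline{e_j(t,y)}
 \qquad\text{in }L^2(\R^2).
\]
Multiplying by $\mu(t,y)$ and using \eqref{eq:KF}, we obtain
\[
 G(t,x,y)=\sum_j(Te_j)(t,x)\,(\CC e_j)(t,y).
\]
The factors $Te_j$ and $\CC e_j$ belong to $\EE$, so each partial sum solves
\eqref{eq:plus} by Lemma~\ref{lem:leibniz}(ii). The partial sums converge in
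$L^2(\R^2)$ for every $t$, with norms at most $2\|u\|_2^2$. Since
$(-i\partial_t+\Delta-Q_+)\psi\in L^1_tL^2_{x,y}$ for every test function
$\psi$, dominated convergence shows that $G$ solves \eqref{eq:plus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $G=\1_{\{x>y\}}F$ belongs to $C(I_0;L^2(\R^2))$, so it vanishes by
Lemma~\ref{lem:cut} and Proposition~\ref{prop:uc}. As $F$ is antisymmetric in
$(x,y)$, we get $F=0$. Fix $t_0\in I_0$. The identity $F(t_0)=0$ says that
$u(t_0)$ and $v(t_0)$ are linearly dependent. They have the same norm, so
$v(t_0)=\zeta u(t_0)$ with $|\zeta|=1$. Finally, $v-\zeta u$ is a solution,
and its $L^2$ norm is constant by Lemma~\ref{lem:leibniz}(i). It therefore
vanishes on all of $I_0$.
\end{proof}

\section{Comments on the method and on earlier work}\label{sec:comments}

\subsection{Cutting along the diagonal}
The conclusion of Lemma~\ref{lem:cut} is reached in~\cite{PRT} in four stages.
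Local smoothing gives $u,v\in L^2_tH^{1/2}_{\loc}$. The continuity equation,
justified at that regularity, identifies the currents. A regularized division
in $H^{1/2}\cap L^\infty$ then shows that the Wronskian vanishes. Lastly, the
Wronskian is identified with a weak normal trace of $F$. None of these stages
occurs above: the boundary term is removed by the continuity of translations
in $L^2$.

The ingredients of our argument are classical in other settings. For smooth,
decaying solutions $u,v,w$, with no assumption on the moduli, one computes
\[
 (i\partial_t+\partial_x^2-V)(Tw)=2\,\partial_x\bigl(|u|^2-|v|^2\bigr)\,w.
\]
This is the mechanism of the transformation operators of Gelfand and
Levitan~\cite{GelfandLevitan} and of the dressing method of Zakharov and
Shabat~\cite{ZakharovShabat}, in which a triangular kernel changes the
potential by twice the derivative of its diagonal values. Step~2 of
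Lemma~\ref{lem:cut} is the standard reduction of a Volterra operator to its
completely non-selfadjoint part, from the theory of Liv\v{s}ic and
Brodski\u{\i}~\cite{Brodskii}. What appears to be new is their application to
phase retrieval, together with the relation $T\CC=-\CC T$, which carries the
information from \eqref{eq:minus} to \eqref{eq:plus}.

\subsection{Unique continuation}
Proposition~\ref{prop:uc} is a variant of known half-space
theorems~\cite{KPV,IonescuKenig}, and the point here is its proof. The version
in~\cite{PRT} is deduced from the $L^p$ Carleman inequality
\cite[Lemma~9.1]{IonescuKenig}, applied in an accelerating frame, with the
potential made small on strips. We borrow from that argument the idea of
advancing the boundary of the zero set in the interior of the time interval.
The forward and backward frequency splitting for a linear weight comes
from~\cite{KPV}. Because Step~4 absorbs the remaining frequencies, no Carleman
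inequality has to be imported. The potential is estimated in its own variable
by one-dimensional dispersion, which is why $V_2\in L^{4/3}_tL^2_x$ suffices.

\end{document}
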